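\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Hnull}{\mathcal H_0}
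\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Cov}{Cov}

\title{Optimal sequential testing for elicitable functionals\\
against stationary ergodic alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct anytime valid tests of the hypothesis that a functional of the
conditional distribution of the data takes a given value. Under a separability
condition, one test supermartingale grows exponentially under every stationary
ergodic process outside the null. For identifiable functionals, convex scoring
functions and two-sided sub-$\psi$ hypotheses, we find its exact growth rate and
first-order rejection time, and show that a test which knows the alternative
cannot do better. The expected rejection time is also optimal when the strong
mixing coefficients are summable, and no weaker mixing rate suffices.
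\end{abstract}

\section{Introduction}

We study the power of sequential tests for elicitable and identifiable
functionals when the data are dependent. The null hypothesis says that the
conditional distribution of each observation given the past lies in a class
$\Pcal$, such as the distributions with a prescribed mean, quantile or expectile.
\citet{CLZ} test such hypotheses by using online convex optimization to combine
base supermartingales $L^\theta_T=\prod_{t\le T}f_\theta(X_t)$. Their main result
(Theorem~4.2; we use the numbering of the arXiv version) is that sublinear regret
gives power one against $Q$ if, for some fixed $\theta$,
\begin{equation}\label{eq:CLZ}
\liminf_{T\to\infty}\frac1T\log L_T^\theta>0\qquad Q\text{-a.s.}
\end{equation}
Their Proposition~4.3 applies this to stationary ergodic data. For such data
\eqref{eq:CLZ} depends only on the distribution of a single observation, while
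the null concerns conditional distributions. The condition therefore misses, for
example, a quantile that is exceeded with the right frequency but in clusters.
The theorem also leaves open whether other tests reject sooner.

Our first contribution is to remove condition \eqref{eq:CLZ}. We mix over
countably many betting rules with finite memory, and obtain a test
supermartingale $W$ that grows exponentially under \emph{every} stationary
ergodic $Q$ outside the null (Theorem~\ref{thm:power}). The base family only has
to be separable. Convexity, bounded gradients and moment conditions are not
needed.

Our second and main contribution is to show that $W$ can be made optimal among
all tests, for all stationary ergodic $Q$ at once (Theorem~\ref{thm:main}). Let
$K(\mu)$ be the largest expected log-payoff under $\mu$ of a bet against $\Pcal$,
and let
\[
\Gamma(Q)=\E_Q\big[K\big(Q(X_1\in\cdot\mid X_0,X_{-1},\dots)\big)\big].
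\]
Then $W$ and its rejection time $\tau_\alpha$ at level $\alpha$ satisfy
\[
\lim_{T\to\infty}\frac{\log W_T}{T}=\Gamma(Q),\qquad
\lim_{\alpha\to0}\frac{\tau_\alpha}{\log(1/\alpha)}=\frac1{\Gamma(Q)}
\qquad Q\text{-a.s.}
\]
Neither constant can be improved, and if $\Gamma(Q)=0$ no test has power above
its level. This holds for all identification functions, for convex scoring
functions, and for weakly compact convex nulls. The second limit also holds in
expectation if the strong mixing coefficients of $Q$ are summable. We prove that
this condition is sharp, and that our assumptions on the null cannot be dropped.
For nonstationary $Q$ we give a necessary and sufficient replacement for
\eqref{eq:CLZ}, with a test that depends on $Q$.

For i.i.d.\ data the theory is by now well developed. \citet{WSJ} show that
sublinear portfolio regret gives optimal growth rates and expected rejection
times. \citet{ARR} prove general lower and upper bounds on stopping times, and
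name dependent data as an open direction. \citet{RRa,RRb}, \citet{Ra} and
\citet{DS} identify the optimal rate for arbitrary i.i.d.\ nulls and study when
one e-process attains it on a class of alternatives. Less is known under
dependence. Closest to us are \citet{Sethi}, who obtain the optimal expected
stopping time when both hypotheses consist of finite-state Markov chains, and
\citet{Antonov}, who bet on features to audit conditional quantiles and prove
power against alternatives aligned with those features. \citet{Clerico} describes
all e-processes for conditional nulls with finitely many constraints. Tests built
from universal codes handle ergodic sources on a finite alphabet for particular
nulls \citep{RA,SS}. We do not treat i.i.d.\ or Markov \emph{nulls}. For
conditional nulls, we know of no earlier optimality theorem that covers all
stationary ergodic alternatives on a general sample space.

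Several of our tools come from portfolio theory. Universal log-optimal investment
in an ergodic market of finitely many assets is due to \citet{Algoet}, following
\citet{AC}, and mixtures of finite-memory experts are used for this purpose by
\citet{GLU}. Experts with staggered starting times appear in \citet{Rb}. Our
converse combines the numeraire e-variable of \citet{LRRa} with dynamic
programming as used in robust superhedging \citep{BN}. The passage from rates in
the strong law to expected stopping times follows \citet{Lai}.

Section~\ref{sec:testing} constructs $W$. Section~\ref{sec:null} verifies our
assumptions for elicitable and identifiable hypotheses. Section~\ref{sec:power}
contains the results on power and optimality, and Section~\ref{sec:examples}
gives two examples. The lemmas are proved in the appendix.

\section{Sequential testing with finite-memory bets}\label{sec:testing}

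The observations $X_1,X_2,\dots$ take values in a standard Borel space $\Xcal$
and generate the filtration $(\Fcal_t)$. We write $\Mcal_1(\Xcal)$ for the space
of probability measures on $\Xcal$ and $\mu(f)=\int f\,d\mu$. We set
$1/0=\infty$ and $1/\infty=0$.

\subsection{Tests and supermartingales}

Fix a nonempty Borel set $\Pcal\subseteq\Mcal_1(\Xcal)$. The null hypothesis is
\[
\Hnull=\big\{P\in\Mcal_1(\Xcal^\N)\colon P(X_t\in\cdot\mid\Fcal_{t-1})\in\Pcal
\text{ for all $t\in\N$, $P$-a.s.}\big\}.
\]
A \emph{test of level $\alpha\in(0,1)$} is a stopping time $\tau$ with
$P(\tau<\infty)\le\alpha$ for all $P\in\Hnull$. A \emph{test supermartingale} is
a nonnegative adapted process $W$ with $W_0\le1$ that is a supermartingale under
each $P\in\Hnull$. By Ville's inequality, it yields the level $\alpha$ test
\[
\tau_\alpha=\inf\{T\colon W_T>1/\alpha\}.
\]
An \emph{e-process} is a nonnegative adapted process $E$ with
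$\E_P[E_\tau]\le1$ for all $P\in\Hnull$ and all bounded stopping times $\tau$.
Test supermartingales are e-processes. We reserve the word \emph{e-variable} for
a Borel function $f\colon\Xcal\to[0,\infty]$ with $\nu(f)\le1$ for all
$\nu\in\Pcal$.

\subsection{Growth under a stationary alternative}

For $\mu\in\Mcal_1(\Xcal)$ let
\[
K(\mu)=\sup\{\mu(\log f)\colon f\text{ is an e-variable and $\log f$ is bounded}\}
\in[0,\infty].
\]
Our tests use only countably many bets. Given a nonempty countable family $\Ecal$
of e-variables, put
\[
\bar\Ecal=\big\{1-c+c\,(f\wedge n)\colon f\in\Ecal,\ c\in\mathbb Q\cap[0,1),\
n\in\N\big\},\qquad K_\Ecal(\mu)=\sup_{f\in\bar\Ecal}\mu(\log f).
\]
The set $\bar\Ecal$ is countable, contains the constant $1$, and consists of
e-variables with bounded logarithm. Hence $K_\Ecal$ is Borel and
$0\le K_\Ecal\le K$. Since $1-c+c(f\wedge n)\ge c(f\wedge n)$, monotone
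convergence gives
\begin{equation}\label{eq:trunc}
K_\Ecal(\mu)\ge\mu(\log f)\quad\text{for all $f\in\Ecal$ with
$\mu((\log f)^-)<\infty$.}
\end{equation}

\begin{definition}[Determining and complete families]
The family $\Ecal$ is \emph{determining} if
$\Pcal=\{\nu\colon\nu(f)\le1\text{ for all }f\in\Ecal\}$. It is \emph{complete}
if $K_\Ecal=K$ on $\Mcal_1(\Xcal)$.
\end{definition}

Both properties concern the null alone. They are verified in
Section~\ref{sec:null}.

If $Q$ is stationary, we extend the process to times $t\in\Z$ and set
$\Gcal_t=\sigma(X_s\colon s\le t)$. Tests still see only $X_1,X_2,\dots$. Let
$\mu_t=Q(X_t\in\cdot\mid\Gcal_{t-1})$, chosen as the same Borel function of
$(X_{t-1},X_{t-2},\dots)$ for every $t$. We define
\[
\Gamma_\Ecal(Q)=\E_Q[K_\Ecal(\mu_1)]\in[0,\infty].
\]
For a complete family this equals $\Gamma(Q)=\E_Q[K(\mu_1)]$. The \emph{strong
mixing coefficients} of $Q$ are
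\[
a_Q(n)=\sup\big\{|Q(A\cap B)-Q(A)Q(B)|\colon A\in\Gcal_0,\
B\in\sigma(X_t\colon t\ge n)\big\},\qquad n\in\N.
\]

\subsection{A test supermartingale via mixing over rules}

Fix finite Borel partitions $\Acal_1,\Acal_2,\dots$ of $\Xcal$, each refining the
previous one, which together generate the Borel $\sigma$-algebra. A \emph{rule of
order $r$} assigns an element of $\bar\Ecal$ to each $r$-tuple of cells of
$\Acal_r$. Its payoff at time $t$ is $f(X_t)$, where $f$ is the element assigned
to the cells containing $X_{t-r},\dots,X_{t-1}$.

There are countably many rules, and we enumerate them. Let rule $j$ have order
$r_j$ and payoffs $b^j_t$, and let $t_j=\max(j,r_j)$. Our test statistic is
\begin{equation}\label{eq:W}
W_T=\sum_{j=1}^\infty\frac1{j(j+1)}\prod_{t_j<t\le T}b^j_t .
\end{equation}
Each product uses predictably chosen e-variables, and the weights sum to one, so
$W$ is a test supermartingale. The products with $j\ge T$ are empty. Thus $W_T$
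is finite, and computing it involves fewer than $T$ rules. On every path we have
the regret bound
\begin{equation}\label{eq:regret}
\log W_T\ge\sum_{t_j<t\le T}\log b^j_t-\log\big(j(j+1)\big),\qquad j,T\in\N .
\end{equation}

\section{Bets for elicitable and identifiable hypotheses}\label{sec:null}

Let $\lambda_0\in\Lambda\subseteq\R^k$ be the value to be tested. An
identification function $m\colon\Lambda\times\Xcal\to\R^k$ and a scoring function
$s\colon\Lambda\times\Xcal\to\R$, both Borel in $x$, define the classes
\begin{align}
\Pcal&=\{\nu\colon m(\lambda_0,\cdot)\in L^1(\nu),\ \nu(m(\lambda_0,\cdot))=0\},
\label{eq:ident}\\
\Pcal&=\{\nu\colon g_\lambda\in L^1(\nu),\ \nu(g_\lambda)\ge0
\text{ for all }\lambda\in\Lambda\},
\qquad g_\lambda=s(\lambda,\cdot)-s(\lambda_0,\cdot).\label{eq:elic}
\end{align}

\subsection{Hypotheses given by base supermartingales}

The power analysis of \citet[Section~4]{CLZ} concerns classes of the form
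\begin{equation}\label{eq:base}
\Pcal=\{\nu\colon\nu(f_\theta)\le1\text{ for all }\theta\in\Theta\}
\end{equation}
with Borel functions $f_\theta\colon\Xcal\to[0,\infty)$. In the bounded case these
are $1-g_\lambda$ or $1+\langle\eta,m(\lambda_0,\cdot)\rangle$. In the sub-$\psi$
case they are $\exp(-ug_\lambda-\psi_\lambda(u))$ or
$\exp(u\langle\eta,m(\lambda_0,\cdot)\rangle-\psi_\eta(u))$, where
$0\le u<u_{\max}$.

\begin{lemma}[Determining families]\label{lem:determining}
Let $\Theta\subseteq\R^d$. Suppose that either $\theta\mapsto f_\theta(x)$ is
lower semicontinuous for all $x$, or $\Theta$ is convex and
$\theta\mapsto\log f_\theta(x)$ is finite and concave for all $x$. Then the class
\eqref{eq:base} is Borel and has a determining family $\Ecal$ such that
$K_\Ecal(\mu)\ge\mu(\log f_\theta)$ whenever $\mu((\log f_\theta)^-)<\infty$.
\end{lemma}

The second case is the concavity assumption under which \citet{CLZ} obtain their
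regret bounds.

\subsection{Identification functions and convex scoring functions}

\begin{lemma}[Complete families in finite dimension]\label{lem:finite}
Let $\Pcal$ be given by \eqref{eq:ident}, or by \eqref{eq:elic} with $\Lambda$
open and convex and $s(\cdot,x)$ convex for all $x$. Then $\Pcal$ is Borel and
has a complete family.
\end{lemma}

No boundedness, continuity in $x$ or differentiability in $\lambda$ is assumed.
The proof shows that every bounded e-variable is dominated by an affine function
of $m$, or by an infimum of affine functions of the subgradients of $s$. For
\eqref{eq:ident} this step is a special case of a theorem of \citet{LRRb}.

\subsection{Sub-$\psi$ and other compact hypotheses}

\begin{lemma}[Complete families under compactness]\label{lem:compact}
Let $\phi$ be a Borel map from $\Xcal$ onto a Polish space $\Ycal$, and let
$\Kcal\subseteq\Mcal_1(\Ycal)$ be nonempty, convex and weakly compact. Then
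$\Pcal=\{\nu\colon\nu\circ\phi^{-1}\in\Kcal\}$ is Borel and has a complete family,
and
\[
K(\mu)=\inf_{\rho\in\Kcal}\KL(\mu\circ\phi^{-1}\,\|\,\rho).
\]
\end{lemma}

When $\phi$ is the identity, this formula for $K$ is in \citet{RRa}. The lemma
covers \eqref{eq:base} if $\Xcal$ is a compact metric space and each $f_\theta$
is continuous, with no convexity in $\theta$. It also covers sub-$\psi$
identifiable hypotheses if $\phi=m(\lambda_0,\cdot)$ has closed range and the
directions $\eta$ include the coordinate vectors with both signs. Indeed, the
constraints then define a closed convex set, which is tight by Chernoff's bound.

\section{Power via finite-memory betting}\label{sec:power}

\subsection{Growth and asymptotic power}

\begin{theorem}[Power one against all ergodic alternatives]\label{thm:power}
Let $W$ be defined by \eqref{eq:W} from a countable family $\Ecal$, and let $Q$
be stationary and ergodic.
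\begin{enumerate}
\item We have $\liminf_{T\to\infty}T^{-1}\log W_T\ge\Gamma_\Ecal(Q)$, $Q$-a.s.
\item If $\sum_na_Q(n)<\infty$, then
$\limsup_{\alpha\to0}\E_Q[\tau_\alpha]/\log(1/\alpha)\le1/\Gamma_\Ecal(Q)$.
\item If $\Ecal$ is determining, then $\Gamma_\Ecal(Q)>0$ if and only if
$Q\notin\Hnull$. In that case $Q(\tau_\alpha<\infty)=1$ for every $\alpha$.
\end{enumerate}
\end{theorem}

Part (ii) uses the following known fact; see \citet{Berbee} and \citet{Rio}. We
include a short proof in the appendix.

\begin{lemma}\label{lem:mixing}
Let $(Z_t)$ be a bounded, centered, stationary sequence with summable strong
mixing coefficients. Then $\sum_n\Pr(|Z_1+\dots+Z_n|\ge\delta n)<\infty$ for all
$\delta>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $\gamma_j=\E_Q[\log b^j_1]$. We first show that
\begin{equation}\label{eq:approx}
\sup_j\gamma_j\ge\Gamma_\Ecal(Q).
\end{equation}
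Enumerate $\bar\Ecal$ as $f_1,f_2,\dots$. Let $\mathcal C_r$ be the finite
$\sigma$-algebra generated by the cells of $\Acal_r$ containing
$X_{1-r},\dots,X_0$. These $\sigma$-algebras increase and generate $\Gcal_0$. Fix
$n$, and choose on each atom of $\mathcal C_r$ the best of $f_1,\dots,f_n$. This
defines a rule of order $r$ with mean log-payoff
\[
\E_Q\Big[\max_{i\le n}\E_Q[\log f_i(X_1)\mid\mathcal C_r]\Big].
\]
By martingale convergence and boundedness, this tends to
$\E_Q[\max_{i\le n}\mu_1(\log f_i)]$ as $r\to\infty$. The latter increases to
$\Gamma_\Ecal(Q)$ as $n\to\infty$, which proves \eqref{eq:approx}.

\emph{Part (i).} Each sequence $(\log b^j_t)_t$ is bounded, stationary and
ergodic. By \eqref{eq:regret} and the ergodic theorem,
$\liminf_TT^{-1}\log W_T\ge\gamma_j$ for all $j$, almost surely. Now apply
\eqref{eq:approx}.

\emph{Part (ii).} We may assume $\Gamma_\Ecal(Q)>0$. Take
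$0<\gamma<\Gamma_\Ecal(Q)$ and $j$ with $\gamma_j>\gamma$, and put
$n_\alpha=\gamma^{-1}\log(j(j+1)/\alpha)$. If $n\ge n_\alpha$ and
$\tau_\alpha>t_j+n$, then \eqref{eq:regret} gives
$\sum_{t_j<t\le t_j+n}\log b^j_t\le n\gamma$. By stationarity,
\[
\E_Q[\tau_\alpha]=\sum_{T\ge0}Q(\tau_\alpha>T)
\le t_j+n_\alpha+1+\sum_{n\ge1}Q\Big(\sum_{t=1}^n\log b^j_t\le n\gamma\Big).
\]
For $n>r_j$, the $n$th mixing coefficient of $(\log b^j_t)_t$ is at most
$a_Q(n-r_j)$. The last series is therefore finite by Lemma~\ref{lem:mixing}, and
it does not depend on $\alpha$. Divide by $\log(1/\alpha)$, let $\alpha\to0$, and
let $\gamma\uparrow\Gamma_\Ecal(Q)$.

\emph{Part (iii).} Suppose $\mu(f)>1$ for some $f\in\Ecal$. Then
$\mu(f\wedge n)>1$ for some $n$. The function
$c\mapsto\mu(\log(1-c+c(f\wedge n)))$ vanishes at $0$ and has positive derivative
there, so $K_\Ecal(\mu)>0$.

Consequently, if $\Gamma_\Ecal(Q)=0$, then $\E_Q[f(X_t)\mid\Gcal_{t-1}]\le1$ for
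all $f\in\Ecal$ and all $t$. By the tower property the same holds with
$\Fcal_{t-1}$ in place of $\Gcal_{t-1}$. As $\Ecal$ is countable and determining,
$Q\in\Hnull$. If instead $\Gamma_\Ecal(Q)>0$, then $W_T\to\infty$ almost surely
by (i). Hence $Q(\tau_\alpha<\infty)=1$, and so $Q\notin\Hnull$.
\end{proof}

\subsection{Optimality among all tests}

\begin{theorem}[Optimal growth and rejection time]\label{thm:main}
Let $W$ be defined by \eqref{eq:W} from a complete family, such as those of
Lemmas~\ref{lem:finite} and~\ref{lem:compact}. Let $Q$ be stationary and ergodic,
and write $\Gamma=\Gamma(Q)\in[0,\infty]$.
\begin{enumerate}
\item We have, $Q$-almost surely,
\[
\lim_{T\to\infty}\frac{\log W_T}T=\Gamma
\qquad\text{and}\qquad
\lim_{\alpha\to0}\frac{\tau_\alpha}{\log(1/\alpha)}=\frac1\Gamma .
\]
If $\sum_na_Q(n)<\infty$, then also
$\E_Q[\tau_\alpha]/\log(1/\alpha)\to1/\Gamma$.
\item Every e-process $E$ satisfies $\limsup_TT^{-1}\log E_T\le\Gamma$, $Q$-a.s.
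\item For each $\alpha$ let $\tau'_\alpha$ be any test of level $\alpha$. Then
\[
\lim_{\alpha\to0}Q\big(\tau'_\alpha\le c\log(1/\alpha)\big)=0
\qquad\text{for all }0<c<1/\Gamma .
\]
In particular,
$\liminf_{\alpha\to0}\E_Q[\tau'_\alpha]/\log(1/\alpha)\ge1/\Gamma$.
\item If $\Gamma=0$, then every test $\tau$ of level $\alpha$ has
$Q(\tau<\infty)\le\alpha$.
\end{enumerate}
\end{theorem}

The competitors in (ii)--(iv) may depend on $Q$. The usual proof of such bounds
takes the likelihood ratio of $Q$ to a null distribution that is close in
relative entropy. Here there may be no such distribution. For the zero-mean class
on $\R$, for instance, $K$ vanishes identically, while a law with no logarithmic
moment has infinite relative entropy to every member of $\Pcal$. We use instead a
product of numeraire e-variables. For fixed $\mu$ the numeraire is due to
\citet{LRRa}. Completeness lets us choose it measurably in $\mu$.

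\begin{lemma}[Measurable numeraire]\label{lem:numeraire}
Suppose a complete family exists. There is a Borel map
$(\mu,x)\mapsto f^*_\mu(x)\in[0,\infty)$ such that each $f^*_\mu$ is an
e-variable and, whenever $K(\mu)<\infty$,
\[
\log f^*_\mu\in L^1(\mu),\qquad\mu(\log f^*_\mu)=K(\mu),\qquad
\mu(f/f^*_\mu)\le1\ \text{ for all e-variables }f.
\]
If $K(\mu)=0$, then $f^*_\mu=1$, $\mu$-a.e.
\end{lemma}

\begin{lemma}[Change of measure]\label{lem:change}
Suppose a complete family exists. Let $(X_t)_{t\in\N}$ be adapted to a filtration
$(\Gcal_t)_{t\ge0}$, and let $Q$ be a probability measure whose conditional
distributions $\mu_t=Q(X_t\in\cdot\mid\Gcal_{t-1})$ satisfy $K(\mu_t)<\infty$
a.s. Put $N_T=\prod_{t=1}^Tf^*_{\mu_t}(X_t)$. Then every nonnegative
$\Fcal_T$-measurable $F$ satisfies
\[
\E_Q[F/N_T]\le\sup_{P\in\Hnull}\E_P[F].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
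For (ii)--(iv) we may assume $\Gamma<\infty$. Then $K(\mu_t)<\infty$ almost
surely, and Lemma~\ref{lem:change} applies with the filtration of the infinite
past. The sequence $\log f^*_{\mu_t}(X_t)$ is stationary and ergodic. Its negative
part is integrable because $\mu_t(1/f^*_{\mu_t})\le1$, and its mean is
$\E_Q[K(\mu_1)]$. Therefore
\begin{equation}\label{eq:N}
T^{-1}\log N_T\to\Gamma\qquad Q\text{-a.s.}
\end{equation}

\emph{Part (ii).} Lemma~\ref{lem:change} and Markov's inequality give
$Q(E_T>T^2N_T)\le T^{-2}$. The claim follows from the Borel--Cantelli lemma and
\eqref{eq:N}.

\emph{Part (iii).} For a test $\tau$ of level $\alpha$, Lemma~\ref{lem:change}
with $F=\one\{\tau\le T\}$ gives
\begin{equation}\label{eq:test}
Q(\tau\le T)\le\alpha M+Q(N_T>M)\qquad\text{for all }M>0.
\end{equation}
Choose $\gamma\in(\Gamma,1/c)$, and take $\tau=\tau'_\alpha$,
$T=\lfloor c\log(1/\alpha)\rfloor$ and $M=e^{\gamma T}$. The first term is at most
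$\alpha^{1-c\gamma}$, which tends to zero. The second tends to zero by
\eqref{eq:N}.

\emph{Part (iv).} Here $K(\mu_t)=0$ and hence $N_T=1$ almost surely. Take $M=1$ in
\eqref{eq:test} and let $T\to\infty$.

\emph{Part (i).} The first limit follows from (ii) and
Theorem~\ref{thm:power}(i). Fix a path on which it holds. For $\gamma>\Gamma$
there is a finite $C$ with $\log W_T\le\gamma T+C$ for all $T$, so
$\tau_\alpha\ge(\log(1/\alpha)-C)/\gamma$. For $0<\gamma<\Gamma$ there is a finite
$C\ge0$ with $\log W_T\ge\gamma T-C$ for all $T$, so
$\tau_\alpha\le1+(\log(1/\alpha)+C)/\gamma$. This proves the second limit. The
statement on expectations follows from (iii) and Theorem~\ref{thm:power}(ii).
\end{proof}

\begin{remark}[Comparison with regret-based tests]
For the family of Lemma~\ref{lem:determining}, exchanging supremum and
expectation gives $\Gamma_\Ecal(Q)\ge\E_Q[\log f_\theta(X_1)]$ whenever the right
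side is defined. So $W$ grows at least at the rate guaranteed by sublinear regret
in \citet{CLZ}. Moreover, both theorems remain true for $(W+W')/2$, where $W'$ is
any finite test supermartingale, since \eqref{eq:regret} loses only $\log2$.
Taking for $W'$ the process of \citet{CLZ} retains their guarantee for
nonstationary $Q$ as well.
\end{remark}

\begin{remark}[Scope]
The theorems are first-order statements for each fixed $Q$. The index $j$ of a
good rule may be very large, and we make no claim about moderate sample sizes. We
also do not treat classes $\Pcal$ that vary with the past, which arise in
regression and with random variance processes.
\end{remark}

\subsection{Sharpness of the assumptions}

Summability is the exact mixing condition for the statements on expected
rejection times. This is so for every null that admits a nontrivial bet.

\begin{proposition}[The mixing condition is sharp]
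Suppose $K_\Ecal(\mu)>0$ for some $\mu$. Let $(a_n)$ be positive and nonincreasing
with $\sum_na_n=\infty$. There is a stationary ergodic $Q$ with $a_Q(n)\le a_n$
for all $n$ and $\Gamma_\Ecal(Q)>0$, such that $\E_Q[\tau]=\infty$ for every test
$\tau$ of any level $\alpha<1$.
\end{proposition}

\begin{proof}
We may assume $a_n\to0$, since otherwise we can replace $a_n$ by $(\lim_ka_k)/n$.
For a small $c\in(0,1]$ with $ca_1\le1$, let $(R_s)_{s\in\Z}$ be i.i.d.\ with
$\Pr(R_0=\ell)=c(a_\ell-a_{\ell+1})/\ell$ for $\ell\ge1$ and the remaining mass at
$0$. Then $\E[R_0]=ca_1$ and $\E[R_0^2]=c\sum_\ell a_\ell=\infty$. Hence
\[
q_n:=\sum_{j\ge n}\Pr(R_0>j)=\E[(R_0-n)^+]\le ca_{n+1},\qquad
\sum_{n\ge0}q_n=\tfrac12\E[R_0(R_0+1)]=\infty .
\]
Say that $s$ \emph{covers} $t$ if $s\le t<s+R_s$. Fix $\nu\in\Pcal$. Let
$U_t\sim\nu$ and $U'_t\sim\mu$, $t\in\Z$, be mutually independent and independent
of $(R_s)$. Put $X_t=U_t$ if some $s$ covers $t$, and $X_t=U'_t$ otherwise. The
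law $Q$ of this process is stationary and ergodic, being a factor of an i.i.d.\
sequence. Take $f\in\bar\Ecal$ with $\mu(\log f)>0$. A given time is covered with
probability at most $ca_1$, so $\Gamma_\Ecal(Q)\ge\E_Q[\log f(X_1)]>0$ if $c$ is
small enough.

Let $C_n$ be the event that some $s\le0$ covers $n$. By independence and the union
bound, $q_n/2\le1-e^{-q_n}\le\Pr(C_n)\le q_n$.

Let $A\in\Gcal_0$ and $B\in\sigma(X_t\colon t\ge n)$. Let $B'$ be the event
corresponding to $B$ for the process in which all $R_s$ with $s\le0$ are set to
zero. Then $B'$ is independent of $A$ and agrees with $B$ off $C_n$. Thus
$|\Cov(\one_A,\one_B)|=|\Cov(\one_A,\one_B-\one_{B'})|\le q_n\le a_n$.

On $C_n$ all of $1,\dots,n$ are covered. So given $C_n$, the observations
$X_1,\dots,X_n$ are i.i.d.\ with law $\nu$. As $\nu^{\otimes\N}\in\Hnull$, we get
$Q(\tau>n)\ge(1-\alpha)q_n/2$, which is not summable.
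\end{proof}

Next we show that universal power can fail without a determining family, and that
a determining family is not enough for optimality.

\begin{proposition}[The assumptions on the null cannot be dropped]\leavevmode
\begin{enumerate}
\item Let $\Xcal=\Lambda=[0,1]$, and let $\Pcal$ be given by \eqref{eq:elic} with
$s(\lambda,x)=\one\{x\ne\lambda\}$, which elicits the mode. For each test $\tau$
of level $\alpha$ there is a stationary ergodic $Q$ with
$Q(\tau<\infty)\le\alpha$, although some test supermartingale grows at rate
$\log2$ under $Q$.
\item There is a class $\Pcal$ with a determining family and the following
property. For each e-process $E$ there is a stationary ergodic $Q$ under which $E$
grows at rate at most $\log2$, although some test supermartingale grows at an
infinite rate.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p_i$ be the $i$th prime and $G=\prod_i\{1,\dots,p_i\}$. A \emph{cylinder of
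depth $n$} is a subset of $G$ obtained by fixing the first $n$ coordinates. Let
$\sigma=(\sigma_i)$ act coordinatewise, where $\sigma_i$ is a cycle of length
$p_i$. Under $Q_\sigma$, let $X_1$ be uniform on $G$ and $X_{t+1}=\sigma(X_t)$.
This law is stationary. It is ergodic because, by the Chinese remainder theorem,
$\sigma$ permutes the cylinders of each depth in a single cycle.

Let $\bar Q$ be the average of $Q_\sigma$ over independent uniformly random cycles
$\sigma_i$. Under $\bar Q$ the coordinate processes are independent, and the $i$th
samples without replacement during its first $p_i$ steps. At time $t$, each
coordinate $i\ge t$ is thus conditionally uniform on at least two values. Hence
$\rho_t=\bar Q(X_t\in\cdot\mid\Fcal_{t-1})$ has a version with
\begin{equation}\label{eq:cyl}
\rho_t(C)\le1\wedge2^{t-n}\qquad\text{for all cylinders $C$ of depth $n$.}
\end{equation}

\emph{Part (i).} Identify $G$ with $[0,1]$ by a Borel isomorphism. The class
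$\Pcal$ contains all nonatomic laws, so $\bar Q\in\Hnull$ by \eqref{eq:cyl}.
Therefore $Q_\sigma(\tau<\infty)\le\alpha$ for some $\sigma$. Yet
\[
\prod_{t=2}^T\big(1+\one\{X_t=\sigma(X_{t-1})\}-\one\{X_t=\lambda_0\}\big)
\]
is a test supermartingale which equals $2^{T-1}$, $Q_\sigma$-a.s.

\emph{Part (ii).} Let $\Xcal$ be the disjoint union of $G$ and $\N$. For a
cylinder $C$ of depth $n$ put
$f_C=1+\one_C-\sum_{j\in\N}(1\wedge2^{j-n})\one_{\{j\}}$. Let $\Pcal$ be the class
determined by these countably many functions. Letting $n\to\infty$ in the
constraints shows that no $\nu\in\Pcal$ has an atom in $G$. Hence
$\prod_{t=2}^T(1+t\one\{X_{t-1}\in G,\ X_t=\sigma(X_{t-1})\})$ is a test
supermartingale, and its growth rate under $Q_\sigma$ is infinite.

Let $P$ have conditional law $(\rho_t+\delta_t)/2$ at time $t$ if all earlier
observations lie in $G$, and $\delta_1$ otherwise. By \eqref{eq:cyl},
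$P\in\Hnull$. Also $P\ge2^{-T}\bar Q$ on $\Fcal_T$, so $\E_{\bar Q}[E_T]\le2^T$.
By Markov's inequality and the Borel--Cantelli lemma,
$\limsup_TT^{-1}\log E_T\le\log2$ holds $\bar Q$-a.s. It therefore holds
$Q_\sigma$-a.s.\ for some $\sigma$.
\end{proof}

\subsection{Nonstationary alternatives}

Without stationarity no single test is universal: every test of a fair coin fails
to reject some deterministic sequence. We can still determine which alternatives
are detectable. For $K(\mu)<\infty$, define the Hellinger-type distance
\[
h(\mu)=1-\mu\big((f^*_\mu)^{-1/2}\big)\in[0,1).
\]
The next result replaces the linear growth in \eqref{eq:CLZ} by the divergence of
a series. For a simple null it is the singularity criterion of \citet{KLS}, whose
argument we combine with Lemma~\ref{lem:change}.

\begin{proposition}[Exact condition for power one]
Suppose a complete family exists. Let $Q\in\Mcal_1(\Xcal^\N)$ be such that
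$\mu_t=Q(X_t\in\cdot\mid\Fcal_{t-1})$ satisfies $K(\mu_t)<\infty$ a.s.\ for all
$t$. Put $D=\{\sum_th(\mu_t)=\infty\}$. Then some test supermartingale tends to
infinity $Q$-a.s.\ on $D$, and
\[
\lim_{\alpha\to0}\ \sup\{Q(\tau<\infty)\colon\tau\text{ has level }\alpha\}=Q(D).
\]
In particular, tests with power one against $Q$ exist at all levels if and only
if $Q(D)=1$.
\end{proposition}

\begin{proof}
With $\Gcal_t=\Fcal_t$, the process $N$ of Lemma~\ref{lem:change} is a test
supermartingale. Write $h_t=h(\mu_t)$ and $Y_t=f^*_{\mu_t}(X_t)^{-1/2}$. Then
$N_T^{-1/2}/\prod_{t\le T}(1-h_t)$ is a nonnegative $Q$-martingale and has a
finite limit. So $N_T\to\infty$ on $D$, and the supremum is at least $Q(D)$.

Since $\E_Q[Y_t^2\mid\Fcal_{t-1}]\le1$, we have
$\E_Q[(1-Y_t)^2\mid\Fcal_{t-1}]\le2h_t$. Almost surely off $D$, therefore,
$\sum_t(1-Y_t)^2$ is finite, and the martingale $\sum_t(1-Y_t-h_t)$ has finite
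predictable variation and converges. It follows that $\sum_t\log Y_t$ converges,
so $\sup_TN_T<\infty$ off $D$. By \eqref{eq:test}, any test of level $\alpha$ has
$Q(\tau<\infty)\le\alpha M+Q(\sup_TN_T>M)$. Let $\alpha\to0$ and then
$M\to\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Quantiles]
Let $\Xcal=\R$ and $m(\lambda_0,x)=\one\{x\le\lambda_0\}-p$ with $p\in(0,1)$. Put
$\pi=Q(X_1\le\lambda_0\mid\Gcal_0)$. Lemma~\ref{lem:compact} with
$\phi(x)=\one\{x\le\lambda_0\}$ gives
\[
\Gamma(Q)=\E_Q\Big[\pi\log\frac\pi p+(1-\pi)\log\frac{1-\pi}{1-p}\Big].
\]
This is positive unless $\pi=p$ almost surely. Condition \eqref{eq:CLZ} requires
$\E_Q[\pi]\ne p$.
\end{example}

\begin{example}[Sub-Gaussian mean]
Let $\Pcal$ be given by \eqref{eq:base} with $f_\eta(x)=\exp(\eta x-\eta^2/2)$ for
$\eta,x\in\R$. Let $Q$ be the stationary autoregression
$X_t=\beta X_{t-1}+\xi_t$ with i.i.d.\ standard normal noise and $0<|\beta|<1$.
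Then $T^{-1}\log L^\eta_T\to-\eta^2/2$, so \eqref{eq:CLZ} fails for every $\eta$
although $Q\notin\Hnull$. (Thus the remark in \citet{CLZ} that conditions (iii)
and (iv) of their Proposition~4.3 hold for all $Q\notin\Hnull$ does not extend
from i.i.d.\ to dependent data.) On the other hand $K(\mathcal N(a,1))=a^2/2$.
The bet $f_a$ gives the lower bound, and Lemma~\ref{lem:compact} with
$\rho=\mathcal N(0,1)$ gives the upper bound. Since $Q$ is geometrically mixing,
Theorem~\ref{thm:main} yields
\[
\Gamma(Q)=\frac{\beta^2}{2(1-\beta^2)},\qquad
\E_Q[\tau_\alpha]\sim\frac{2(1-\beta^2)}{\beta^2}\log\frac1\alpha .
\]
The test attains this optimal constant without knowing that the data are
autoregressive.
\end{example}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:determining}}

Let $\Theta_0$ be a countable dense subset of $\Theta$, and let
$\Ecal=\{f_\theta\colon\theta\in\Theta_0\}$. We claim that for each
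$\theta\in\Theta$ there are $\theta_i\in\Theta_0$ with
$\liminf_if_{\theta_i}\ge f_\theta$ pointwise. In the lower semicontinuous case,
any sequence $\theta_i\to\theta$ will do. In the concave case, let $B$ be a closed
ball of the affine hull of $\Theta$ that lies in the relative interior of
$\Theta$. Choose $\theta_i\in\Theta_0\cap((1-1/i)\theta+B/i)$. Then
\[
f_{\theta_i}(x)\ge f_\theta(x)^{1-1/i}\Big(\min_{\theta'\in B}f_{\theta'}(x)\Big)^{1/i}.
\]
The minimum is positive, since a finite concave function is continuous on the
relative interior of its domain. This proves the claim.

By Fatou's lemma $\Ecal$ is determining, and hence $\Pcal$ is Borel. Fatou's lemma
also gives
\[
K_\Ecal(\mu)\ge\mu\big(\log(1-c+c(f_\theta\wedge n))\big)
\ge\log c+\mu\big(\log(f_\theta\wedge n)\big)
\]
for rational $c\in(0,1)$ and $n\in\N$. Let $c\uparrow1$ and $n\to\infty$. \qed

\subsection{Proof of Lemma~\ref{lem:finite}}

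\emph{Step 1: a common form.} Let $M(x)=\{m(\lambda_0,x)\}$ in case
\eqref{eq:ident}, and let $M(x)$ be the subdifferential
$\partial_\lambda s(\lambda_0,x)$ in case \eqref{eq:elic}. We claim that $\Pcal$
is Borel and that the following hold.
\begin{itemize}
\item[(a)] For compact $B\subseteq\R^k$, the set
$\{x\colon M(x)\cap B\ne\emptyset\}$ is Borel.
\item[(b)] For each $\nu\in\Pcal$ there is a $\nu$-integrable function $v$ with
$\nu(v)=0$ and $v(x)\in M(x)$ for $\nu$-a.e.\ $x$.
\item[(c)] If $\sum_ic_iv_i=0$ is a finite convex combination with
$v_i\in M(x_i)$, then $\sum_ic_i\delta_{x_i}\in\Pcal$.
\end{itemize}
For \eqref{eq:ident} all of this is immediate, so consider \eqref{eq:elic}. Let
$\lambda_1,\lambda_2,\dots$ be the rational points of $\Lambda$. Each $g_\lambda$
is bounded above by a finite convex combination of the $g_{\lambda_j}$. It is
bounded below by $2g_{\lambda_j}-g_{2\lambda_j-\lambda}$ for $\lambda_j$ near
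$\lambda$. So if all $g_{\lambda_j}$ are $\nu$-integrable, then
$\lambda\mapsto\nu(g_\lambda)$ is finite and convex, hence continuous. Thus
countably many conditions define $\Pcal$, and it is Borel.

By compactness, $M(x)$ meets $B$ if and only if
$\min_{v\in B}\max_{j\le n}(\langle v,\lambda_j-\lambda_0\rangle-g_{\lambda_j}(x))\le0$
for all $n$. This gives (a). For a convex integrand whose integral is finite near
$\lambda_0$, the subdifferential of the integral at $\lambda_0$ consists of the
integrals of integrable selections of the subdifferential
\citep[Theorem~7.47]{SDR}. As $\lambda_0$ minimizes $\nu(g_\lambda)$, this gives
(b). The subgradient inequality gives (c).

\emph{Step 2: the bets.} Let $S=\bigcup_xM(x)$, and let $\cone(S)$ be the set of
finite nonnegative combinations of its elements. Put $L=\cone(S)\cap-\cone(S)$,
the largest linear subspace of $\cone(S)$. If $z=\sum_ic_iv_i\in L$ with $c_i>0$
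and $v_i\in S$, then $-c_iv_i=-z+\sum_{j\ne i}c_jv_j\in\cone(S)$, so $v_i\in L$.
Hence
\begin{equation}\label{eq:cone}
\cone(S\cap L)=L .
\end{equation}

The function $v$ in (b) takes values in $L$, $\nu$-a.e. To see this, let $L'$ be
the smallest linear subspace with $\nu(v\in L')=1$. If $\cone(S\cap L')\ne L'$,
there is a nonzero $\theta\in L'$ with $\langle\theta,\cdot\rangle\ge0$ on
$S\cap L'$. Then $\langle\theta,v\rangle$ is nonnegative with mean zero, so it
vanishes $\nu$-a.e. This contradicts the minimality of $L'$. Thus
$L'\subseteq\cone(S)$, and so $L'\subseteq L$.

Now define, with $\inf\emptyset=\infty$,
\[
\Theta^*=\{\theta\in L\colon1+\langle\theta,v\rangle\ge0\text{ for all }v\in S\cap L\},
\qquad F_\theta(x)=\inf_{v\in M(x)\cap L}\big(1+\langle\theta,v\rangle\big).
\]
The set $\Theta^*$ is convex and contains $0$. For $\theta\in\Theta^*$ the
function $F_\theta$ is nonnegative. It is Borel by (a), because $F_\theta(x)<c$
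means that $M(x)$ meets the $\sigma$-compact set
$\{v\in L\colon1+\langle\theta,v\rangle<c\}$. It is an e-variable, since for $\nu$
and $v$ as in (b) we have $F_\theta\le1+\langle\theta,v\rangle$, $\nu$-a.e.

\emph{Step 3: domination.} Let $f$ be a bounded e-variable. For $z\in L$ let
\[
u(z)=\sup\Big\{\sum_ic_i(f(x_i)-1)\colon c_i\ge0,\ v_i\in M(x_i)\cap L,\
\sum_ic_iv_i=z\Big\},
\]
where the sums are finite. By \eqref{eq:cone}, $u>-\infty$, and by (c), $u(0)=0$.
The function $u$ is superadditive and positively homogeneous. In particular
$u(z)+u(-z)\le0$, so $u$ is finite and concave on $L$. Let $\theta\in L$ be a
supergradient at $0$. For $v\in M(x)\cap L$ we get
$f(x)-1\le u(v)\le\langle\theta,v\rangle$. Hence $\theta\in\Theta^*$ and
$f\le F_\theta$.

\emph{Step 4: countability.} Let $\Theta_0$ be a countable dense subset of
$\Theta^*$, and let $\Ecal=\{F_\theta\colon\theta\in\Theta_0\}$. Let $f$ be an
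e-variable with bounded logarithm, and take $\theta$ from Step~3. For
$\epsilon\in(0,1)$, the subset $(1-\epsilon)\theta+\epsilon\Theta^*$ of $\Theta^*$
has nonempty interior in the affine hull of $\Theta^*$. It therefore contains some
$\theta'\in\Theta_0$. Since $F_\theta(x)$ is nonnegative and concave in $\theta$,
we have $F_{\theta'}\ge(1-\epsilon)F_\theta\ge(1-\epsilon)f$. By \eqref{eq:trunc},
$K_\Ecal(\mu)\ge\mu(\log f)+\log(1-\epsilon)$ for all $\mu$. Hence $K_\Ecal=K$.
\qed

\subsection{Proof of Lemma~\ref{lem:compact}}

The class $\Pcal$ is the preimage of a closed set under a Borel map, so it is
Borel. Fix $\mu$, and write $\mu'=\mu\circ\phi^{-1}$ and
$I=\inf_{\rho\in\Kcal}\KL(\mu'\|\rho)$.

We first show that $K(\mu)\le I$. Let $\rho\in\Kcal$ have $\KL(\mu'\|\rho)<\infty$
and Lebesgue decomposition $\rho=p\mu'+\rho^\perp$. Then
$\KL(\mu'\|\rho)=-\mu'(\log p)$. By the Jankov--von Neumann theorem, $\phi$ has a
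universally measurable right inverse. So $\rho^\perp$ is the image under $\phi$ of
a measure $\nu^\perp$ on $\Xcal$, and $\nu=(p\circ\phi)\mu+\nu^\perp$ lies in
$\Pcal$. For an e-variable $f$ with bounded logarithm, Jensen's inequality gives
\[
\mu(\log f)-\KL(\mu'\|\rho)=\mu\big(\log(f\cdot(p\circ\phi))\big)\le\log\nu(f)\le0 .
\]

Next, for $g\in C_b(\Ycal)$ let $c(g)=\max_{\rho\in\Kcal}\rho(e^g)$. The
Donsker--Varadhan formula can be written as
$\KL(\mu'\|\rho)=\sup_{g\in C_b(\Ycal)}\{\mu'(g)+1-\rho(e^g)\}$. The expression in
braces is concave and continuous in $g$, and affine and continuous in $\rho$. As
$\Kcal$ is convex and compact, Sion's minimax theorem gives
\begin{equation}\label{eq:minimax}
I=\sup_g\{\mu'(g)+1-c(g)\}\le\sup_g\{\mu'(g)-\log c(g)\}.
\end{equation}

Embed $\Ycal$ in $[0,1]^\N$. Let $H$ consist of the restrictions to $\Ycal$ of a
countable uniformly dense subset of $C([0,1]^\N)$. Given $g\in C_b(\Ycal)$ and
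$\epsilon\in(0,1)$, Prokhorov's theorem provides a compact subset of $\Ycal$ with
mass at least $1-\epsilon$ under $\mu'$ and under all $\rho\in\Kcal$. By Tietze's
theorem, some $g'\in H$ is within $\epsilon$ of $g$ on this set and has
$\|g'\|_\infty\le\|g\|_\infty+1$. As $\epsilon\to0$ we get $\mu'(g')\to\mu'(g)$
and $c(g')\to c(g)$. So the last supremum in \eqref{eq:minimax} may be taken over
$H$.

The e-variables $e^{g\circ\phi}/c(g)$, $g\in H$, form a countable family $\Ecal$
that does not depend on $\mu$. By \eqref{eq:trunc},
$I\le K_\Ecal(\mu)\le K(\mu)\le I$. \qed

\subsection{Proof of Lemma~\ref{lem:mixing}}

We may assume $|Z_t|\le1$. Let $a(n)$ be the mixing coefficients, with $a(0)=1/4$.
Ibragimov's inequality states that two variables bounded by one, which depend on
times separated by a gap $g$, have covariance at most $4a(g)$ in absolute value.
Let $s_1\le s_2\le s_3\le s_4$ have successive gaps $g_1,g_2,g_3$. Splitting the
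product at the largest gap gives
\[
|\E[Z_{s_1}Z_{s_2}Z_{s_3}Z_{s_4}]|\le4a(\max_ig_i)+16a(g_1)a(g_3).
\]
At most $3(g+1)^2$ triples of gaps have maximum $g$. Hence, for an absolute
constant $C$,
\[
\E[(Z_1+\dots+Z_n)^4]\le Cn\sum_{g<n}(g+1)^2a(g)+Cn^2\Big(\sum_ga(g)\Big)^2 .
\]
After division by $n^4$ the right side is summable in $n$, because
$\sum_{n>g}n^{-3}\le2(g+1)^{-2}$. Markov's inequality completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:numeraire}}

Let $\Ecal$ be complete and enumerate $\bar\Ecal$. If $K(\mu)=\infty$, put
$f^*_\mu=1$. Otherwise let $f_n$ be the first element of $\bar\Ecal$ with
$\mu(\log f_n)\ge K(\mu)-4^{-n}$. Its index is a Borel function of $\mu$. Put
$f^*_\mu(x)=\lim_nf_n(x)$ where a finite limit exists, and $f^*_\mu(x)=0$
elsewhere. This is jointly Borel, and it is an e-variable by Fatou's lemma.

Let $d_n=\frac12\log(f_n/f_{n+1})$. Since $(f_n+f_{n+1})/2$ is an e-variable with
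bounded logarithm, Jensen's inequality gives
\[
\log\cosh\mu(|d_n|)\le\mu(\log\cosh d_n)
=\mu\Big(\log\frac{f_n+f_{n+1}}2\Big)-\frac{\mu(\log f_n)+\mu(\log f_{n+1})}2
\le4^{-n}.
\]
As $\cosh y\ge1+y^2/2$, and $e^z\le1+2z$ on $[0,1]$, we obtain
$\mu(|d_n|)\le2^{1-n}$. Thus $\log f_n$ converges $\mu$-a.e.\ and in $L^1(\mu)$.
The limit is $\log f^*_\mu$, and so $\mu(\log f^*_\mu)=K(\mu)$.

Let $f$ be a bounded e-variable and $0<c\le1/2$. Then $(1-c)f_n+cf$ is an
e-variable with bounded logarithm, so $\mu(\log(1-c+cf/f_n))\le4^{-n}$. The
integrand is at least $\log(1-c)\ge-2c$. Fatou's lemma as $n\to\infty$ yields
\[
\mu\big(c^{-1}\log(1+c(f/f^*_\mu-1))\big)\le0 .
\]
A second application, as $c\downarrow0$, gives $\mu(f/f^*_\mu)\le1$. Monotone
convergence extends this to all e-variables.

Finally, suppose $K(\mu)=0$ and let $y=1/f^*_\mu$. The nonnegative function
$y-1-\log y$ has integral at most zero. Hence $y=1$, $\mu$-a.e. \qed

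\subsection{Proof of Lemma~\ref{lem:change}}

By monotone convergence we may assume that $F$ is a bounded Borel function on
$\Xcal^T$. Put $V_T=F$ and, for $t=T,\dots,1$,
\[
V_{t-1}(x)=\sup_{\nu\in\Pcal}\int V_t(x,y)\,\nu(dy),\qquad x\in\Xcal^{t-1}.
\]
We use the following facts from \citet[Propositions 7.45, 7.47, 7.48 and
7.50]{BS}. If $\Pcal$ is Borel and $V_t$ is bounded and upper semianalytic, then
$V_{t-1}$ is upper semianalytic, and hence universally measurable. For each
$\epsilon>0$ there is a universally measurable kernel $x\mapsto\nu_t(x)\in\Pcal$
that attains the supremum within $\epsilon$. A sequence of universally measurable
kernels defines a probability measure on $\Xcal^\N$ with these conditional
distributions.

Use the kernels $\nu_t$ up to time $T$, and a fixed element of $\Pcal$ afterwards.
This gives $P\in\Hnull$ with $\E_P[F]\ge V_0-T\epsilon$. Therefore
$V_0\le\sup_{P\in\Hnull}\E_P[F]$.

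By universal measurability there are Borel functions $U_t$ with $0\le U_t\le V_t$
everywhere and $U_t(X_1,\dots,X_t)=V_t(X_1,\dots,X_t)$, $Q$-a.s. For each $x$ and
each $a>V_{t-1}(x)$, the function $U_t(x,\cdot)/a$ is an e-variable. By
Lemma~\ref{lem:numeraire}, $\mu(U_t(x,\cdot)/f^*_\mu)\le V_{t-1}(x)$ whenever
$K(\mu)<\infty$. Taking $x=(X_1,\dots,X_{t-1})$ and $\mu=\mu_t$, we find
\[
\E_Q\Big[\frac{U_t(X_1,\dots,X_t)}{N_t}\,\Big|\,\Gcal_{t-1}\Big]
\le\frac{U_{t-1}(X_1,\dots,X_{t-1})}{N_{t-1}}\qquad Q\text{-a.s.}
\]
Iterating gives $\E_Q[F/N_T]\le V_0$. \qed

\end{document}
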